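\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mtp}{m_{t'}}

\begin{document}

\begin{center}
{\Large\bf Signals with 14 to 30 top quarks from vectorlike quarks at the LHC}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the main LHC signal of a vectorlike quark $t'$ may contain many more top quarks than the 8 or 10 considered so far. If the $t'$ is accompanied by one complex singlet scalar, a renormalizable model gives 14 top quarks in 96\% of the $t'\bar t'$ events, at leading order and with prompt decays. Fourteen is the maximum for these fields in on-shell cascades with one vertex per step. More generally, for every kinematically allowed $N=4p+2\ge10$ we construct a model with $1+\lfloor\log_2p\rfloor$ real scalars in which the $N$-top fraction is limited only by percent-level loop decays of the lightest scalar. Multiplicities divisible by four, such as 8, cannot exceed 50\%. Three real scalars suffice to reach the kinematic limit for any $t'$ mass below 2.9~TeV, and we give examples with 22 and 30 top quarks. The 14-top signal yields nine times as many events with five or more leptons as the previously proposed signals at the same $t'$ mass.
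\end{abstract}

\tableofcontents

\section{Introduction}

The largest number of top quarks observed in a collision is four \cite{ATLAS4t,CMS4t}. The Standard Model (SM) cross section for six is only about $4\times10^{-4}$~fb \cite{BD}, so events with higher multiplicity would point to new particles. Deandrea and Deutschmann \cite{DD} asked how many top quarks an observable LHC event could contain, and studied toy models with six and eight. Six-top signals of vectorlike quarks have also been discussed in \cite{Han,Bizot,Bhardwaj}.

Bernreuther and Dobrescu \cite{BD} obtained longer cascades from a weak-singlet vectorlike quark $t'$ and a complex singlet scalar, whose components are a scalar $\varphi_t$ and a pseudoscalar $a_t$. The decays $t'\to ta_t$, $t'\to t\varphi_t$, $\varphi_t\to a_ta_t$ and $a_t\to t\bar t$ give 6, 8 or 10 top quarks. In their model the two components have Yukawa couplings of equal size, and the heavier one is produced less often. The 10-top fraction is therefore below 25\%. The 8-top signal can be the largest one, with a fraction of up to 50\%. More recently, ten top quarks have been identified as a generic signal of exotic colored bound states in composite Higgs models \cite{CHK}. We know of no model in which a higher multiplicity has been shown to be the main signal.

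Here we show that the fields of \cite{BD} can give 10 or 14 top quarks in almost every event. This requires a coupling that was not included in \cite{BD}, the Yukawa interaction of the conjugate scalar field. For 14 tops it also requires both components to be CP-odd, so that the heavier one decays into three of the lighter. We then extend the construction to any number of top pairs, and derive upper limits on the multiplicity that the construction attains.

Long cascades among singlet scalars are a known source of high-multiplicity events \cite{DL}. Roy and Wagner \cite{RW} have used two real singlets and a vectorlike quark to make three or four Higgs bosons the dominant decay products of a resonance. What has to be established in our case is that a single long cascade wins over all the shorter ones, and that it ends in top quarks rather than in gluons or electroweak bosons.

The models and their decay widths are presented in Section~\ref{sec:model}. In Section~\ref{sec:signals} we derive the attainable multiplicities, and discuss benchmarks and leptonic signatures. We conclude in Section~\ref{sec:conc}. We use the narrow-width approximation throughout and, as in \cite{BD}, neglect mixing with the first two generations. All results are analytic; no events were simulated.

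\section{Weak-singlet vectorlike quark plus real scalars}
\label{sec:model}

We add to the SM a vectorlike quark $\chi$ in the $(3,1,+2/3)$ representation, and $n\ge2$ real gauge singlets $S_1,\dots,S_n$. The lightest singlet is also called $a\equiv S_1$.

\subsection{Interactions and mass mixing}

Each scalar $S_k$ is assigned an integer $p_k$, which will be the number of $t\bar t$ pairs produced in its decay. We require
\be
1=p_1<p_2<\dots<p_n\equiv p\,,
\ee
where every $p_k$ with $k\ge2$ is a sum of two or three earlier terms, with repetitions allowed. We call such a sequence a chain; it is a variant of the addition chains of arithmetic \cite{Knuth}. Let $P_k$ be the product of the two or three corresponding fields, divided by its symmetry factor. For the chain $(1,3,7)$, for example, $P_2=a^3/6$ and $P_3=S_2^2a/2$. The singlet potential is
\be
V=\sum_{k=1}^n\left(\tfrac12M_k^2S_k^2+\kappa S_k^4\right)+\sum_{k=2}^n\lambda_kS_kP_k\,,
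\label{eq:V}
\ee
where $\lambda_k$ has mass dimension one if $P_k$ is quadratic. The quark mass and Yukawa terms are
\be
-m_\chi\,\bar\chi\chi-\Big[\bar q_LH\,(y_tu_R+y_H\chi_R)+\big(i^{\,p}\,y\,S_n+i\,y_a\,a\big)\,\bar\chi_Lu_R+{\rm H.c.}\Big]\,.
\label{eq:Y}
\ee
Here $q_L$ and $u_R$ are third-generation SM quarks and $H$ is the Higgs doublet, with VEV $v_H=174$~GeV. All parameters are real, and a rotation of $u_R$ and $\chi_R$ has been used to remove the $\bar\chi_Lu_R$ mass term.

The Lagrangian conserves CP, with $S_k\to(-1)^{p_k}S_k$. Since $a$ is CP-odd, it does not mix with the Higgs boson even through loops. The other renormalizable operators allowed by CP are set to zero at the scale $m_\chi$; their generation by loops is taken into account in Sections~\ref{sec:main} and \ref{sec:bench}.

For $n=2$ the fields are those of \cite{BD}, with $\phi=(S_2+ia)/\sqrt2$. The Yukawa terms in (\ref{eq:Y}) involve both $\phi$ and $\phi^*$, which allows $y$ and $y_a$ to differ in size.

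We choose the masses so that every step of the cascade is open:
\be
M_1>2m_t\,,\qquad M_k>\text{sum of the masses in }P_k\,,\qquad \mtp>M_n+m_t\,.
\label{eq:masses}
\ee
This is possible whenever $\mtp>(2p+1)m_t$. Indeed, one may take $2m_t<M_1<(\mtp-m_t)/p$ and $M_k=p_k(M_1+\Delta)-\Delta$, with $\Delta>0$ small enough.

The mass matrix of $(u,\chi)$ has rows $(y_tv_H,\;y_Hv_H)$ and $(0,\;m_\chi)$. We diagonalize it by writing $u=c\,t+s\,t'$ and $\chi=-s\,t+c\,t'$ for each chirality, where $s_{L,R}=\sin\theta_{L,R}$ and $c_{L,R}=\cos\theta_{L,R}$. Its two off-diagonal entries give
\be
\tan\theta_R=\frac{m_t}{\mtp}\tan\theta_L\,,\qquad
s_Lc_R=\frac{y_Hv_H\,\mtp}{\mtp^2-m_t^2}\,.
\label{eq:mix}
\ee
The quark bilinear that couples to the singlets becomes
\be
\bar\chi_Lu_R=c_Lc_R\,\bar t'_Lt_R-s_Lc_R\,\bar t_Lt_R+c_Ls_R\,\bar t'_Lt'_R-s_Ls_R\,\bar t_Lt'_R\,.
\label{eq:bil}
\ee
We will need only very small mixing, so from now on $c_{L,R}\approx1$ and $s_L\approx y_Hv_H/\mtp$.

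\subsection{Decays of the new particles}

The first term of (\ref{eq:bil}) gives
\be
\Gamma(t'\to tS_n)=\frac{y^2\mtp}{32\pi}F(M_n)\,,\qquad
\Gamma(t'\to ta)=\frac{y_a^2\mtp}{32\pi}F(M_1)\,,
\label{eq:tp}
\ee
where
\be
F(M)=x\sqrt{x^2-4m_t^2/\mtp^2}\,,\qquad x=1+\frac{m_t^2-M^2}{\mtp^2}\,.
\ee
The widths into $bW$, $tZ$ and $th$ add up to $y_H^2\mtp/(16\pi)$ at leading order in $v_H^2/\mtp^2$ \cite{BD}. The ratio of the competing $t'$ widths to $\Gamma(t'\to tS_n)$ is thus
\be
\delta_{t'}=\frac{y_a^2F(M_1)+2y_H^2}{y^2F(M_n)}\,.
\label{eq:dt}
\ee

The lightest scalar has a pseudoscalar coupling $y_as_L$ to the top quark. By (\ref{eq:mix}) and (\ref{eq:bil}), its coupling to $\bar t't'$ is smaller by a factor of $m_t/\mtp$. The $t'$ loop in $a\to gg$ is then suppressed by $m_t^2/\mtp^2$ relative to the top loop, however small $s_L$ is. This differs from \cite{BD}, where an independent $\phi\bar\chi\chi$ coupling makes $a_t\to gg$ dominant at small mixing. With $\beta=(1-4m_t^2/M_1^2)^{1/2}$, the standard leading-order widths of a pseudoscalar \cite{Djouadi} give
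\begin{align}
\Gamma(a\to t\bar t)&=\frac{3}{8\pi}\,y_a^2s_L^2M_1\beta\,,\label{eq:att}\\
R_g\equiv\frac{\Gamma(a\to gg)}{\Gamma(a\to t\bar t)}&=\frac{\alpha_s^2\,(1-\beta^2)}{48\pi^2\beta}\left(\pi^2+\ln^2\frac{1+\beta}{1-\beta}\right)^{\!2}.\label{eq:Rg}
\end{align}
For $m_t=172.5$~GeV and $\alpha_s=0.1$, $R_g$ is 0.86\% at $M_1=355$~GeV and 0.38\% at 400~GeV. Decays into electroweak bosons also start at one loop. Neglecting them, the branching fraction for $a\to t\bar t$ is $b_a=1/(1+R_g)$.

A cubic vertex in (\ref{eq:V}) gives an ordinary 2-body decay. For a quartic vertex with $P_k\propto X^2Y$, integrating the constant amplitude over the Dalitz plot gives
\be
\Gamma(S_k\to XXY)=\frac{\lambda_k^2}{256\pi^3\sigma M_k^3}\int_{s_-}^{s_+}\!ds\,\sqrt{(s-s_-)(s_+-s)}\;w(s)\,.
\ee
Here $s_-=4M_X^2$, $s_+=(M_k-M_Y)^2$ and $w(s)=[(M_k+M_Y)^2/s-1]^{1/2}$. The symmetry factor is $\sigma=6$ if $X=Y$, and $\sigma=2$ otherwise. The function $w$ is convex for $s<\frac34(M_k+M_Y)^2$, which covers the integration range if $M_k<13M_Y$. The square root is symmetric about the midpoint of that range, so Jensen's inequality gives
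\be
\Gamma(S_k\to XXY)\ge\frac{\lambda_k^2\,(s_+-s_-)^2}{2048\pi^2\sigma M_k^3}\;w\!\left(\frac{s_++s_-}{2}\right).
\label{eq:3body}
\ee

The heaviest scalar also has tree-level decays into quarks, which would shorten the cascade. We bound them for odd $p$, writing $M=M_n$. The width of $S_n\to t\bar t$ is at most $3y^2s_L^2M/(8\pi)$. The 3-body decays proceed through a virtual $t'$ of squared mass $s$, and for these we use
\be
0\le\frac{M^2-s}{\mtp^2-s}\le\frac{M^2}{\mtp^2}\qquad(0\le s\le M^2<\mtp^2)\,.
\label{eq:prop}
\ee

At leading order in $v_H^2/M^2$, the $t\bar th$, $t\bar tZ$ and $tbW$ modes are described by $S_n\to q_L\bar u_RH$ and its conjugate. The squared amplitude, summed over spins, colors, doublet components and the two conjugate channels, is $12y^2y_H^2\mtp^2\,s_{qu}/(\mtp^2-s)^2$, where $s_{qu}$ is the squared mass of the two quarks. The width is therefore
\be
\frac{3y^2y_H^2\mtp^2}{128\pi^3M^3}\int_0^{M^2}\!ds\,\frac{(M^2-s)^2}{(\mtp^2-s)^2}\;\le\;\frac{3y^2y_H^2M^3}{128\pi^3\mtp^2}\,.
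\ee
Adding the 2-body width, we obtain
\be
\Gamma(S_n\to{\rm SM})\le\Gamma_1\equiv\frac{3}{8\pi}\,y^2s_L^2M\left(1+\frac{M^2}{16\pi^2v_H^2}\right).
\label{eq:G1}
\ee

The decay $S_n\to at\bar t$ has two diagrams, related by charge conjugation. Up to a phase, the first is $yy_a\,\bar u(k_1)\,\gamma\!\cdot\!q\,P_R\,v(k_2)/(s-\mtp^2)$, where $q$ is the momentum of the $ta$ system and $s=q^2$. The spin sum of the squared spinor product is $4(k_1\!\cdot\!q)(k_2\!\cdot\!q)-2s\,k_1\!\cdot\!k_2$. Its angular average at fixed $s$ is
\be
2(k_1\!\cdot\!q)(k_2\!\cdot\!q)=\tfrac12(s+m_t^2-M_1^2)(M^2-s-m_t^2)\le\tfrac12\,s\,(M^2-s)\,.
\ee
The extent of the Dalitz plot at fixed $s$ is at most $M^2-s$. By (\ref{eq:prop}), one diagram then contributes at most $3y^2y_a^2M^5/(1024\pi^3\mtp^4)$. Allowing for fully constructive interference multiplies this by four:
\be
\Gamma(S_n\to at\bar t)\le\Gamma_2\equiv\frac{3y^2y_a^2M^5}{256\pi^3\mtp^4}\,.
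\label{eq:G2}
\ee

\section{LHC signals of the $t'$ quark}
\label{sec:signals}

The QCD cross section for $pp\to t'\bar t'$ depends only on $\mtp$. We denote by ${\cal B}_N$ the fraction of these events in which the cascades end in $N$ top quarks or antiquarks and nothing else, apart from the usual SM radiation.

\subsection{Signals with $4p+2$ top quarks}
\label{sec:main}

Fix a chain, and masses that satisfy (\ref{eq:masses}). Scale the new couplings as
\be
y,\ \lambda_k,\ \kappa\ \propto\ \epsilon\,,\qquad\quad y_a,\ y_H\ \propto\ \epsilon^{3/2}\,,
\label{eq:scal}
\ee
with nonzero coefficients. Our main result is that
\be
{\cal B}_{4p+2}\ \longrightarrow\ b_a^{\,2p}\qquad\text{as }\epsilon\to0\,.
\label{eq:main}
\ee
No cancellation between couplings is needed.

We first check the vacuum. If $\kappa/\epsilon$ is large enough, the quartic part of $V$ is positive definite. Then $V\ge\frac12M_1^2\rho^2-c_3\epsilon\rho^3+c_4\epsilon\rho^4$, where $\rho^2=\sum_kS_k^2$ and $c_4>0$. This is positive for all $\rho>0$ once $c_3^2\epsilon<2c_4M_1^2$, so the global minimum of $V$ is at $S_k=0$.

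To derive (\ref{eq:main}) we count the new vertices in all Feynman diagrams, including loops, tadpoles and mixing on external lines. The vertices $y$, $y_a$ and $y_H$ are the only ones that are odd under $\chi\to-\chi$, and the singlets couple to other fields only through $y$ and $y_a$.

\emph{Decay of the $t'$.} The amplitude needs at least one $\chi$-odd vertex. At order $\epsilon$ this must be a single $y$ vertex, with its $S_n$ line external. Hence $t'\to tS_n$ has a width of order $\epsilon^2$, while all other widths are $O(\epsilon^3)$.

\emph{Decay of $S_k$, $k\ge2$.} There is no external $t'$, so the number of $\chi$-odd vertices is even. Any diagram that contains them is $O(\epsilon^2)$. An amplitude of order $\epsilon$ is therefore a single vertex of $V$, and the decaying particle must be heavier than all the other legs of that vertex. The only such vertex is $\lambda_kS_kP_k$. The decay into the fields of $P_k$ thus has branching fraction $1-O(\epsilon^2)$.

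\emph{Decay of $a$.} Only SM final states are open, so the number of $\chi$-odd vertices is even and nonzero. For $y_a=y_H=0$ the Lagrangian is invariant under
\be
S_k\to(-1)^{p_k}S_k\,,\qquad\chi\to(-1)^p\chi\,,
\label{eq:Z2}
\ee
which makes $a$ stable. Every diagram therefore contains $y_a$ or $y_H$. If it contains exactly one such vertex, it also contains a $y$ vertex. The $S_n$ line of the latter is not external and must end on a further new vertex, so the diagram is $O(\epsilon^{7/2})$. If it contains two such vertices and no other new one, the single external scalar line forces them to be $y_a$ and $y_H$, and the order is $\epsilon^3$. Any additional new vertex makes it $O(\epsilon^4)$. The leading amplitudes are thus those proportional to $y_ay_H$, which define $b_a$.

By induction along the chain, $S_k$ decays into $p_k$ particles $a$ with probability tending to one. A $t'\bar t'$ event then contains $t\bar t$ and $2p$ particles $a$, each of which gives $t\bar t$ with probability $b_a$. This proves (\ref{eq:main}).

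A chain exists for every $p\ge2$. Take
\be
n=1+\lfloor\log_2p\rfloor\,,\qquad p_k=\lfloor p/2^{\,n-k}\rfloor\,,
\ee
so that $p_k$ equals either $p_{k-1}+p_{k-1}$ or $p_{k-1}+p_{k-1}+p_1$. With two real scalars, the chains $(1,2)$ and $(1,3)$ give
\be
t'\to tS_2\to t\,aa\to5\text{ tops}\,,\qquad t'\to tS_2\to t\,aaa\to7\text{ tops}\,.
\ee
For $M_1=400$~GeV, the limits (\ref{eq:main}) are ${\cal B}_{10}=0.98$ and ${\cal B}_{14}=0.98$, respectively. With three real scalars, $p=4,5,6,7$ give 18, 22, 26 and 30 top quarks.

\subsection{Upper limits on the multiplicity}
\label{sec:limits}

Energy conservation requires $N<2\mtp/m_t$. Two further limits hold for any renormalizable interactions of these fields, including CP violation and mixing with the Higgs boson.

First, baryon number conservation implies that a $t'$ decaying only into top quarks gives an odd number of them, $2j+1$. Let $q_e$ and $q_o$ be the total branching fractions with even and odd $j$, taken to be the same for $t'$ and $\bar t'$. The multiplicity of the event is divisible by four only if the two values of $j$ have opposite parity. Therefore
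\be
{\cal B}_4+{\cal B}_8+{\cal B}_{12}+\dots=2q_eq_o\le\tfrac12\,.
\ee
A single multiplicity can thus account for more than half of the events only if $N=4p+2$. By (\ref{eq:main}), every kinematically allowed $N\ge10$ of this form is realized, with a limiting fraction $b_a^{2p}$. That fraction is above 0.88 for $p\le7$ and $M_1\ge355$~GeV.

Second, consider cascades of on-shell particles in which each step proceeds through one vertex in the mass basis. This class includes the signals of \cite{BD}. A singlet lighter than the $t'$ decays either into two SM fermions or into at most three lighter bosons. The SM bosons are too light to produce top quarks. By induction, the $k$th lightest singlet gives at most $2\cdot3^{k-1}$ tops. Since the $t'$ decays into one SM fermion and one boson,
\be
N\le2+4\cdot3^{\,n-1}\,.
\label{eq:max}
\ee
The chain $p_k=3^{k-1}$ attains this limit for every $n\ge2$. Within this class of cascades, 14 is the maximum for one complex scalar, and the three real scalars used above for $18\le N\le30$ are the fewest possible. Three real scalars also reach the kinematic limit for any $\mtp<17m_t\approx2.9$~TeV, because such a $t'$ has no all-top decay with more than 15 tops.

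\subsection{Benchmarks with 14, 22 or 30 top quarks}
\label{sec:bench}

The lifetime of $a$ grows as $\epsilon\to0$, so it is important to check that finite couplings are enough. Table~\ref{tab:bench} lists three examples in which all singlets are CP-odd. With $\delta_S=(\Gamma_1+\Gamma_2)/\Gamma(S_n\to P_n)$, the leading-order fractions satisfy
\be
{\cal B}_{4p+2}\ge\big[(1+\delta_{t'})(1+\delta_S)(1+R_g)^p\big]^{-2}\,.
\label{eq:BN}
\ee
The intermediate scalar in B and C has no Yukawa coupling, so it has no competing decay at this order.

\begin{table}[t]
\centering
\begin{tabular}{l|ccc}
\toprule
 & A & B & C\\
\midrule
Chain & $(1,3)$ & $(1,3,5)$ & $(1,3,7)$\\
Decay of $S_n$ & $aaa$ & $S_2aa$ & $S_2S_2a$\\
Number of tops $N$ & 14 & 22 & 30\\
\midrule
$\mtp$ (GeV) & 2000 & 2200 & 2800\\
$M_1,\dots,M_n$ (GeV) & 400, 1600 & 370, 1170, 1970 & 355, 1095, 2590\\
$y$ & 0.3 & 0.2 & 0.2\\
$y_a$, $y_H$ & 0.006, 0.003 & 0.003, 0.0015 & 0.003, 0.0015\\
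$\lambda_2,\dots,\lambda_n$ & 0.5 & 0.05, 0.5 & 0.05, 0.5\\
\midrule
$F(M_n)$, $F(M_1)$ & 0.119, 0.921 & 0.0268, 0.944 & 0.0122, 0.968\\
$\Gamma(S_2\to aaa)$ (GeV) & $5.4\times10^{-4}$ & $1.9\times10^{-7}$ & $5.1\times10^{-8}$\\
$\Gamma(S_3\to P_3)$ (GeV) & -- & $2.7\times10^{-5}$ & $1.2\times10^{-5}$\\
$\Gamma_1$ (GeV) & $1.8\times10^{-6}$ & $2.4\times10^{-7}$ & $2.6\times10^{-7}$\\
$\Gamma_2$ (GeV) & $8.0\times10^{-7}$ & $1.7\times10^{-7}$ & $2.6\times10^{-7}$\\
$\delta_{t'}$, $\delta_S$ & 0.48\%, 0.48\% & 1.2\%, 1.5\% & 2.7\%, 4.2\%\\
$R_g$ & 0.38\% & 0.55\% & 0.86\%\\
$c\tau_a$ ($\mu$m) & 3 & 100 & 250\\
\midrule
${\cal B}_N$ from (\ref{eq:BN}) & 0.96 & 0.90 & 0.77\\
\bottomrule
\end{tabular}
\caption{Benchmarks, all with $\kappa=0.1$. The 3-body scalar widths are the lower limits (\ref{eq:3body}), while $\Gamma_1$ and $\Gamma_2$ are the upper limits (\ref{eq:G1}) and (\ref{eq:G2}).}
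\label{tab:bench}
\end{table}

The three potentials are stable. The inequality between arithmetic and geometric means gives $|XY^3|\le0.57\,(X^4+Y^4)$ and $|XY^2Z|\le0.354\,(X^4+Y^4+Z^4)$. The $\lambda_k$ terms are then bounded in absolute value by $0.094\sum_kS_k^4$, which is less than the $\kappa$ term.

The mixing satisfies $s_L<3\times10^{-4}$, far below the electroweak limit of about 0.1 \cite{BD}. Its smallness is protected by a symmetry: for odd $p$, the transformation (\ref{eq:Z2}) is broken only by $y_H$. The same symmetry protects the $a\bar\chi\chi$ coupling. All decay lengths are below those of $B$ mesons.

Loop corrections deserve attention because they open channels with more phase space. The following are estimates, not bounds. We replace each loop function by $L=6$, which is about the size of the largest logarithms if the omitted couplings vanish at 10~TeV, and we treat the final particles as massless. There are three main effects.
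\begin{itemize}
\item The $\chi$--top loop generates $\eta\,S_na\,H^\dagger H$, with $\eta\approx3y_t^2yy_aL/(4\pi^2)$. The resulting width is $\eta^2[v_H^2/(8\pi M_n)+M_n/(256\pi^3)]$.
\item An $S_2$--$a$ loop gives an amplitude $3\lambda_2\lambda_3L/(16\pi^2)$ for $S_3\to aaa$ in B, and $\lambda_2\lambda_3L/(16\pi^2)$ for $S_3\to S_2aa$ in C.
\item In C, an $S_2$ loop mixes $S_3$ with $a$ by an angle $\theta\approx\lambda_3M_2^2L/[32\pi^2(M_3^2-M_1^2)]\approx1.7\times10^{-3}$. This gives an amplitude $24\kappa\theta$ for $S_3\to aaa$. It also shifts $y_a$ by about 12\%; the corresponding shifts in A and B are smaller.
\end{itemize}
A constant 3-body amplitude ${\cal A}$ corresponds to a width $|{\cal A}|^2M_n/(512\pi^3\sigma)$. The new channels then add about 0.1\%, 0.9\% and 5\% to $\delta_S$ in A, B and C. If we also double $R_g$, to allow for QCD corrections and electroweak loop decays, the last row of Table~\ref{tab:bench} becomes about 0.93, 0.83 and 0.62. The longest cascade remains dominant in each case.

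According to \cite{BD}, about 400 $t'\bar t'$ pairs are produced for $\mtp=2$~TeV in 3000~fb$^{-1}$ at $\sqrt s=14$~TeV. Benchmark A thus gives about 380 events with 14 top quarks. The cross sections quoted in \cite{BD} fall by a factor of about 200 between 1.1 and 2~TeV. A rough exponential extrapolation with that slope gives of order 100 events with 22 tops for B, and a few events with 30 tops for C. The last multiplicity is therefore at the edge of what $t'$ pair production can deliver at the High-Luminosity LHC.

\subsection{Multi-lepton signatures}

Let $b_\ell=0.26$ be the probability that a top quark yields an electron or a muon through its $W$ boson, including leptonic $\tau$ decays. The numbers of positive and negative leptons are independent binomial variables, each with $N/2$ trials:
\be
{\rm Prob}(i,j)=\binom{N/2}{i}\binom{N/2}{j}\,b_\ell^{\,i+j}(1-b_\ell)^{N-i-j}\,.
\label{eq:binom}
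\ee
The resulting fractions are given in Table~\ref{tab:lep}.

\begin{table}[t]
\centering
\begin{tabular}{l|cccccc}
\toprule
Number of tops & 6 & 8 & 10 & 14 & 22 & 30\\
\midrule
At least 3 leptons of one sign & 0.035 & 0.11 & 0.22 & 0.46 & 0.82 & 0.96\\
At least 4 leptons of one sign & 0 & 0.0091 & 0.036 & 0.15 & 0.53 & 0.82\\
At least 5 leptons & 0.0056 & 0.032 & 0.090 & 0.29 & 0.71 & 0.92\\
\bottomrule
\end{tabular}
\caption{Lepton content of $N$-top events before any selection, from (\ref{eq:binom}).}
\label{tab:lep}
\end{table}

For comparison, take the scalar masses of \cite{BD}, 400~GeV and 1~TeV, with $\mtp=2$~TeV. Setting $y=y_a$ in (\ref{eq:tp}) gives 6-, 8- and 10-top fractions of 0.39, 0.47 and 0.14. Then 3.0\% of the events have five or more leptons, and 0.94\% have at least four of one sign. In benchmark A, at the same production cross section, these fractions are 28\% and 15\%, which is 9 and 16 times larger. Out of 400 pairs, about 110 and 60 events have these signatures. Neither signature can arise from the $W$ decays of SM $t\bar tt\bar t$ events.

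The small energy release in the cascades does not make the leptons soft. A top quark from $a\to t\bar t$ is unpolarized, so an electron or muon produced directly in its $W$ decay is isotropic in the top rest frame. At leading order and for $m_b=0$, the lepton energy $E=zm_t/2$ in that frame has a density proportional to $z(1-z)$, for $r\le z\le1$ with $r=M_W^2/m_t^2$ \cite{JK}.

For a lepton momentum $\ell$ and lightlike beam momenta $K_1$ and $K_2$, the transverse momentum in the laboratory is given by $p_T^2=2(\ell\cdot K_1)(\ell\cdot K_2)/(K_1\cdot K_2)$. Evaluated in the top rest frame, this becomes
\be
p_T=E\,\frac{d_1d_2}{D}\,.
\ee
Here $d_1$ and $d_2$ are the chord distances on the unit sphere between the lepton direction and the two beam directions, and $D$ is the chord distance between the beam directions. Since $d_1+d_2\ge D$, the condition $p_T<p_0$ implies $\min(d_1,d_2)<2p_0/E$. Each of these two caps covers at most a fraction $p_0^2/E^2$ of the sphere. Averaging over $E$, we find for any top momentum
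\be
{\rm Prob}(p_T<p_0)\le\frac{48\,p_0^2}{m_t^2}\,\frac{r-1-\ln r}{(1-r)^2(1+2r)}=0.14\left(\frac{p_0}{10\ {\rm GeV}}\right)^{\!2}.
\ee
At least 86\% of these leptons thus pass a 10~GeV threshold, however long the cascade is.

Lepton isolation will be less efficient in events with several tens of jets, and in B and C the displacement of the $a$ decays may affect impact-parameter cuts. We have not computed these efficiencies or the backgrounds from nonprompt leptons. The yields above are therefore numbers of produced events, not discovery projections. We have also not recast existing multi-lepton searches, which may have some sensitivity to benchmark A; fewer than 20 pairs would have been produced at that mass in Run~2.

\section{Conclusions}
\label{sec:conc}

A vectorlike quark and one complex singlet scalar can produce 14 top quarks in nearly every $t'\bar t'$ event. The same fields had previously been shown to give a leading signal of 8 tops, in at most half of the events, and a subleading signal of 10 tops \cite{BD}. The longer cascade occurs when both components of the scalar are CP-odd and the vectorlike quark couples mainly to the heavier one. In our benchmark the 14-top fraction is 96\% at leading order, and the rate of events with five or more leptons is nine times larger than before.

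We have also determined which all-top final states can account for more than half of the events. Their multiplicity must be $N=4p+2<2\mtp/m_t$, and every such $N\ge10$ is realized in a renormalizable model with a limiting fraction $b_a^{2p}$, where $b_a$ is about 0.99. With $n$ real scalars, on-shell cascades with one vertex per step give at most $2+4\cdot3^{n-1}$ tops, and this limit is attained. One real scalar beyond those of \cite{BD} is enough for 18, 22, 26 or 30 top quarks, which exhausts the possibilities for $\mtp<2.9$~TeV.

Searches for multi-top events should thus not be limited to ten top quarks. Inclusive selections with five or more leptons, or four of one sign, together with several $b$ jets would be sensitive to all these multiplicities, and a detector-level study of them is the natural next step.

\end{document}
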